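\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem*{questions}{Open questions}
\newcommand{\C}{\mathbb{C}}
\newcommand{\ty}[1]{\mathtt{#1}}

\begin{document}

\title{Parent Hamiltonians of generic matrix product states and the threshold for the intersection property}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A matrix product state which is injective on $\ell$ sites is the unique gapped ground state of a Hamiltonian of range $\ell+1$. For the AKLT state range $\ell$ is already enough. Schuch, Moln\'ar and P\'erez-Garc\'ia asked when the same is true of a generic state with physical dimension $d$ and bond dimension $D$.

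We show that, as $D\to\infty$, the answer changes when $D^2/d^\ell$ crosses $1-(\ell-1)^{\ell-1}/\ell^\ell$. The result is uniform in $d\geq2$ and $\ell\geq2$.

For nearest neighbour interactions we locate the threshold up to an additive constant. A generic state is the unique gapped ground state of its two-site parent Hamiltonian when $d\geq 2D/\sqrt3+42$, and its ground space is degenerate when $2\leq d\leq 2D/\sqrt3$. The best previous sufficient condition valid for all $D$ was $d\geq2D-1$.
\end{abstract}

\section{Introduction}

Matrix product states are a principal source of quantum spin chains whose ground states can be described exactly. Their theory was founded by Fannes, Nachtergaele and Werner~\cite{FNW}, following the example of Affleck, Kennedy, Lieb and Tasaki~\cite{AKLT}. A translation invariant matrix product state is specified by $d$ matrices of size $D\times D$, and is \emph{$\ell$-injective} if their products of length $\ell$ span the matrix algebra. Such a state is the unique gapped ground state of its \emph{parent Hamiltonian} of range $\ell+1$~\cite{FNW,PVWC,CPSV}.

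The parent Hamiltonian of range $\ell$ is already nonzero once $D^2<d^\ell$, but the general theory says nothing about the uniqueness of its ground state. For the AKLT state, where $(d,D,\ell)=(3,2,2)$, uniqueness holds, and this is why the AKLT model has nearest neighbour interactions. For other states it fails, as in the recent example~\cite{MKSB}. What has to be verified is the \emph{intersection property}: on a long open chain, the ground space is exactly the $D^2$-dimensional space of matrix product states.

Schuch, Moln\'ar and P\'erez-Garc\'ia~\cite{SMP} asked when the intersection property holds at the injectivity length. They proved that a single example implies the property for almost all states of the same dimensions. We call the pair $(d,D)$ \emph{$\ell$-good} in this case (Definition~\ref{def:good}). From the generalised AKLT states of~\cite{FNW} they deduced that $(d,D)$ is $2$-good for $d\geq2D-1$, and they asked what happens for $D<d<2D-1$. Their computations settle a number of pairs with $D\leq30$, and also show the difficulty of the question. For $(d,D)=(6,5)$, the ground spaces on $2,\dots,7$ sites have dimensions $25,84,229,450,181,25$, so short chains give no sign of the eventual answer. To our knowledge no general sufficient condition better than $d\geq2D-1$ has appeared, and the property is still treated as a hypothesis to be checked in each case~\cite{RMS}.

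Our first result answers the nearest neighbour question for all but $42$ values of $d$ for each $D$.

\begin{theorem}[Corollary~\ref{cor:generic} and Theorem~\ref{thm:large}]\label{thm:A}
Let $d,D\geq2$.
\begin{enumerate}
\item If $d\geq2D/\sqrt3+42$, then $(d,D)$ is $2$-good. A generic matrix product state is then the unique gapped ground state of a nearest neighbour Hamiltonian on all long rings.
\item If $d\leq2D/\sqrt3$, then every frustration-free nearest neighbour Hamiltonian on a long ring of $N$ sites which has a generic matrix product state as a ground state has a ground space of dimension at least $2(d/2)^N$.
\end{enumerate}
\end{theorem}

For longer ranges the answer is expressed in terms of the constants
\[
p_\ell=\frac{(\ell-1)^{\ell-1}}{\ell^\ell},\qquad \kappa_\ell=1-p_\ell .
\]
Thus $\kappa_2=3/4$ and $\kappa_3=23/27$.

\begin{theorem}[Theorem~\ref{thm:obstruction} and Corollary~\ref{cor:uniform}]\label{thm:B}
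For every $\varepsilon>0$ there is $D_\varepsilon$ such that the following holds for all $D\geq D_\varepsilon$ and all $d,\ell\geq2$. The pair $(d,D)$ is $\ell$-good if $D^2\leq(\kappa_\ell-\varepsilon)d^\ell$, and is not $\ell$-good if $D^2\geq\kappa_\ell d^\ell$.
\end{theorem}

In algebraic terms, when $(d,D)$ is $\ell$-good, every homogeneous relation of large degree among $d$ generic $D\times D$ matrices follows from the relations of degree $\ell$. Theorem~\ref{thm:B} combines two more precise statements. The first concerns a fixed range, and the second applies to every physical dimension, including qubits.

\begin{theorem}[Theorems~\ref{thm:large} and~\ref{thm:long}]\label{thm:C}
There are constants $C_\ell$ and $C$ such that, for $d,D,\ell\geq2$, each of the following conditions implies that $(d,D)$ is $\ell$-good.
\begin{enumerate}
\item With $\nu=(D^2/\kappa_\ell)^{1/\ell}$, either $\ell$ is even and $d\geq\nu+C_\ell$, or $\ell$ is odd and $d\geq\nu+C_\ell\sqrt\nu$.
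\item $D^2\leq(1-C\log\ell/\ell)\,d^\ell$.
\end{enumerate}
\end{theorem}

The negative statements are proved in Section~\ref{sec:count} by a known counting argument. It goes back to Golod and Shafarevich~\cite{GS}, appears for spin chains in~\cite{MFGNOS}, and is a case of the quantum form~\cite{SMLM} of Shearer's bound~\cite{Shearer}. Our contribution is that matrix product states attain this bound.

Frustrated interactions close to the bound have been constructed before. Wisliceny~\cite{Wisliceny} and Iyudu and Shkarin~\cite{IS} did so for $\ell=2$ in the language of nilpotent algebras, and He, Li, Sun and Zhang~\cite{HLSZ} did so without translation invariance. These results do not apply to parent Hamiltonians, which are never frustrated. Parent Hamiltonians are also very special: for $\ell=2$ and $d$ proportional to $D$, they depend on $O(d^3)$ parameters in a Grassmannian whose dimension has order $d^4$.

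In Section~\ref{sec:frustrated} we construct nearly optimal frustrated spaces as images of sums of seven Kronecker products. In Section~\ref{sec:completion} we complete such a space to a limit of matrix product spaces with exactly $D^2$ ground states. Section~\ref{sec:long} can be read independently of these two sections, and treats long ranges by a construction with words. Section~\ref{sec:examples} contains examples.

\begin{questions}
Our results do not give the exact threshold, and we leave the following questions unanswered.
\begin{enumerate}
\item Is $(d,D)$ $2$-good whenever $d>2D/\sqrt3$?
\item Can the factor $\sqrt\nu$ and the logarithm be removed from Theorem~\ref{thm:C}?
\end{enumerate}
\end{questions}

\section{Background}

All vector spaces are complex and finite-dimensional, and $\ell\geq2$ is an integer. A property is \emph{generic} if it holds on a nonempty Zariski open set. Given a basis of a space $W$, we identify words in the basis letters with basis vectors of the tensor powers of $W$. The reverse of a word $\omega$ is written $\overline\omega$.

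\subsection{Ground spaces}

A \emph{window} is a set of $\ell$ consecutive sites of a chain. Subspaces $S_1,\dots,S_{L-\ell+1}$ of $W^{\otimes\ell}$ determine the ground space
\begin{equation}\label{eq:ground}
\bigcap_{i=1}^{L-\ell+1}W^{\otimes(i-1)}\otimes S_i\otimes W^{\otimes(L-\ell-i+1)}\subseteq W^{\otimes L}.
\end{equation}
When every $S_i$ equals $S$ we denote it by $I_L(S)$. For $0\leq L<\ell$ we put $I_L(S)=W^{\otimes L}$. The space $S$ is \emph{frustrated} if $I_L(S)=0$ for some $L$, and hence for all larger $L$. We write $K_N(S)$ for the corresponding intersection over the $N$ windows of a ring with $N>\ell$ sites.

\begin{lemma}\label{lem:semi}
When the dimensions of the $S_i$ are fixed, the dimension of~\eqref{eq:ground} is a Zariski upper semicontinuous function on the product of Grassmannians.
\end{lemma}

\begin{proof}
On affine charts, \eqref{eq:ground} is the kernel of a matrix with polynomial entries.
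\end{proof}

\subsection{Matrix product states}

A \emph{tensor of dimensions $(d,D)$} is a $D\times D$ matrix $A$ with entries in a $d$-dimensional space $W$. We multiply such matrices by taking tensor products of entries, and write $A^{[L]}$ for the $L$th power. So $A^{[L]}_{xy}\in W^{\otimes L}$ is a sum over the walks of length $L$ from $x$ to $y$, a step from $x'$ to $y'$ having the label $A_{x'y'}$.

Let $S_L(A)$ be the span of the entries of $A^{[L]}$. The tensor is \emph{$L$-injective} if $\dim S_L(A)=D^2$, and \emph{normal} if this holds for some $L$. The matrix product state on a ring of $N$ sites is $\operatorname{tr}A^{[N]}$. The \emph{parent Hamiltonian of range $\ell$} is the sum over all windows of the orthogonal projection onto $S_\ell(A)^\perp$. Its kernel on an open chain is $I_L(S_\ell(A))$, which contains $S_L(A)$.

\begin{theorem}[\cite{FNW,PVWC,CPSV}; see also \cite{SMP}]\label{thm:known}
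Let $A$ be $k$-injective.
\begin{enumerate}
\item $A$ is $L$-injective for all $L\geq k$, and $I_N(S_L(A))=S_N(A)$ whenever $N\geq L>k$.
\item Suppose that $I_L(S_k(A))=S_L(A)$ for some $L>k$. Then on all sufficiently long rings the parent Hamiltonian of range $k$ has $\operatorname{tr}A^{[N]}$ as its unique ground state, with a spectral gap bounded below independently of $N$.
\end{enumerate}
\end{theorem}

\begin{theorem}[Klep and \v Spenko~\cite{KS}]\label{thm:KS}
If $d\geq2$, $m\geq1$ and $D\leq d^m$, then a generic tensor of dimensions $(d,D)$ is $2m$-injective.
\end{theorem}

\begin{definition}\label{def:good}
The pair $(d,D)$ is \emph{$\ell$-good} if there is $L>\ell$ such that a generic tensor $A$ of dimensions $(d,D)$ is $\ell$-injective and satisfies $I_L(S_\ell(A))=S_L(A)$.
\end{definition}

By Theorem~\ref{thm:known}(1), the equality then holds for all larger $L$. The same theorem shows that $(d,D)$ is $\ell$-good whenever a generic tensor is $k$-injective for some $k<\ell$. In particular this is so if $d\geq D^2$.

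All of our positive results are obtained from the next lemma. It is a version for limits of the principle from~\cite{SMP} that one example suffices.

\begin{lemma}\label{lem:limit}
Let $A(t)$ be a tensor of dimensions $(d,D)$ whose entries are Laurent polynomials in $t$. Suppose that the lowest nonzero coefficients of the $D^2$ entries of $A(t)^{[\ell]}$ exist and form a basis of a space $Y$. Then $A(t)$ is $\ell$-injective for small $t\neq0$. If moreover $\dim I_L(Y)\leq D^2$ for some $L>\ell$, then $(d',D)$ is $\ell$-good for all $d'\geq d$.
\end{lemma}

\begin{proof}
Dividing each entry by its lowest power of $t$ proves the first claim and shows that $S_\ell(A(t))\to Y$ as $t\to0$. By Lemma~\ref{lem:semi}, the $\ell$-injective tensors with $\dim I_L(S_\ell(A))\leq D^2$ form a Zariski open set, which contains $A(t)$ for small $t\neq0$. For these tensors $I_L(S_\ell(A))$ equals its $D^2$-dimensional subspace $S_L(A)$. Finally, enlarging $W$ does not change the ground space of $S_\ell(A(t))$, since every site lies in a window.
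\end{proof}

\section{The counting obstruction}\label{sec:count}

In this section $d=\dim W\geq2$ and $\lambda=(\ell-1)d/\ell\geq1$. The following estimate is of the type found in~\cite{GS,MFGNOS,SMLM}. We prove it because the borderline case on a ring is needed.

\begin{proposition}\label{prop:count}
If $S\subseteq W^{\otimes\ell}$ has dimension at least $\kappa_\ell d^\ell$, then
\[
\dim I_L(S)\geq\frac{L+\ell-1}{\ell-1}\lambda^L\qquad\text{and}\qquad\dim K_N(S)\geq\frac{\ell}{\ell-1}\lambda^N .
\]
\end{proposition}

\begin{proof}
Put $a_L=\dim I_L(S)$, and let $r\leq p_\ell d^\ell=\lambda^{\ell-1}d/\ell$ be the codimension of $S$. For $L\geq\ell$, the space $I_L(S)$ is the kernel of the natural map
\[
I_{L-1}(S)\otimes W\longrightarrow I_{L-\ell}(S)\otimes(W^{\otimes\ell}/S).
\]
Hence $a_L\geq da_{L-1}-ra_{L-\ell}$. We claim that
\begin{equation}\label{eq:ratio}
\frac{a_L}{a_{L-1}}\geq\lambda\,\frac{L+\ell-1}{L+\ell-2}\qquad(L\geq1).
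\end{equation}
For $L<\ell$ the ratio is $d$ and the claim is clear. For $L\geq\ell$, induction gives $a_{L-1}/a_{L-\ell}\geq\lambda^{\ell-1}(L+\ell-2)/(L-1)$, so that
\[
\frac{a_L}{a_{L-1}}\geq d-\frac d\ell\cdot\frac{L-1}{L+\ell-2}=\lambda\,\frac{L+\ell-1}{L+\ell-2}.
\]
Multiplying the inequalities~\eqref{eq:ratio} gives the first bound.

Closing a chain of $N$ sites adds $\ell-1$ windows. The complement of each is an interval of $N-\ell$ sites, so each imposes at most $ra_{N-\ell}$ linear conditions on $I_N(S)$. As $(\ell-1)r\leq\lambda^\ell$, we obtain
\[
\dim K_N(S)\geq a_N-\lambda^\ell a_{N-\ell}\geq\frac{\ell}{N-1}\lambda^\ell a_{N-\ell}\geq\frac{\ell}{\ell-1}\lambda^N.\qedhere
\]
\end{proof}

\begin{theorem}\label{thm:obstruction}
Let $A$ be normal with $\dim S_\ell(A)\geq\kappa_\ell d^\ell$, and let $N$ be large. Any sum of positive semidefinite operators on the windows of a ring of $N$ sites which annihilates $\operatorname{tr}A^{[N]}$ has a kernel of dimension at least $\ell\lambda^N/(\ell-1)$. Moreover, no pair $(d,D)$ with $D^2\geq\kappa_\ell d^\ell$ is $\ell$-good.
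\end{theorem}

\begin{proof}
Each term of the sum annihilates $\operatorname{tr}A^{[N]}$. Since the entries of $A^{[N-\ell]}$ are linearly independent, each term annihilates $S_\ell(A)$. The kernel therefore contains $K_N(S_\ell(A))$, and Proposition~\ref{prop:count} applies. For the last statement, the same proposition shows that $\dim I_L(S_\ell(A))$ is unbounded for every $\ell$-injective tensor of dimensions $(d,D)$.
\end{proof}

\begin{corollary}\label{cor:generic}
If $\ell$ is even and $D^2\geq\kappa_\ell d^\ell$, then a generic tensor satisfies the hypotheses of Theorem~\ref{thm:obstruction}.
\end{corollary}

\begin{proof}
By Theorem~\ref{thm:KS} a generic tensor is normal, and $\dim S_\ell(A)=D^2$ if $D\leq d^{\ell/2}$. Adding zero rows and columns shows that $\dim S_\ell(A)=d^\ell$ generically for larger $D$.
\end{proof}

\section{Frustrated spaces of small Schmidt rank}\label{sec:frustrated}

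Throughout this section and the next, let $m=\lfloor\ell/2\rfloor$ and let $V$ have basis $v_1,\dots,v_n$. If $\ell$ is even we put $s=1$. If $\ell$ is odd we assume that $n=s^2$ for an integer $s$.

\subsection{Boxes and twisting}

Let $V_{\leq x}$ and $V_{>x}$ be spanned by the $v_a$ with $a\leq x$ and $a>x$, respectively. Put $L_*=\ell-1+n/s$ and
\[
x_j=\min\{n,\;n-(j-\ell+1)s\}\qquad(1\leq j\leq L_*).
\]
This sequence equals $n$ for $j<\ell$ and then decreases to $0$. For $1\leq i\leq n/s$ define the \emph{box}
\[
\Pi_i=V_{\leq x_i}\otimes\cdots\otimes V_{\leq x_{i+\ell-2}}\otimes V_{>x_{i+\ell-1}}\subseteq V^{\otimes\ell}.
\]
Maximising $x^{\ell-1}(n+(\ell-1)s-x)$ over $x$ gives
\begin{equation}\label{eq:box}
\dim\Pi_i\leq\Theta:=p_\ell\,(n+(\ell-1)s)^\ell .
\end{equation}
The boxes follow the classical extremal configuration for Shearer's bound, and rectangles play a similar role in~\cite{IS}. Forbidding $\Pi_i$ in the $i$th window would frustrate the chain, but would not be translation invariant. The next lemma obtains the same effect from a single space.

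\begin{lemma}\label{lem:twist}
Suppose that $T\subseteq V^{\otimes\ell}$ satisfies $T\cap\Pi_i=0$ for all $i$. Then there is $g\in GL(V)$ such that $I_{L_*}\big((1^{\otimes(\ell-1)}\otimes g)T\big)=0$.
\end{lemma}

\begin{proof}
Define
\[
\phi_j(a)=\max\{2a-2x_j-1,0\},\qquad\psi_j(a)=\max\{2x_j+1-2a,0\}.
\]
The difference $\phi_j(a)-2a-\psi_j(a)$ does not depend on $a$. Let $gv_a=t^{2a}v_a$, and apply the operator $v_a\mapsto t^{-\phi_j(a)}v_a$ at each site $j$. This carries the ground space in the statement isomorphically to the ground space~\eqref{eq:ground} of spaces $T_i(t)$. Here $T_i(t)$ is obtained from $T$ by multiplying the word $a_1\cdots a_\ell$ by $t^{-w}$, where its \emph{weight} is
\[
w=\phi_i(a_1)+\dots+\phi_{i+\ell-2}(a_{\ell-1})+\psi_{i+\ell-1}(a_\ell).
\]
The weight is nonnegative, and vanishes exactly on the words spanning $\Pi_i$.

By row reduction, choose a basis of $T$ whose components of highest weight are linearly independent. These components span $T_i(0)=\lim_{t\to0}T_i(t)$. Their weights are positive because $T\cap\Pi_i=0$. Thus no word of $\Pi_i$ occurs in any vector of $T_i(0)$.

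In any word $a_1\cdots a_{L_*}$ there is a first position $j$ with $a_j>x_j$, and $j\geq\ell$. The window ending at $j$ lies in $\Pi_{j-\ell+1}$. So this word occurs in no ground state of the spaces $T_i(0)$, and their ground space is zero. By Lemma~\ref{lem:semi} the same holds for small $t\neq0$.
\end{proof}

\subsection{Dissections}

A linear map between tensor products of two spaces has \emph{Schmidt rank at most $k$} if it has the form $\sum_{h=1}^kF_h\otimes G_h$. The ranks of such maps are studied in~\cite{GLS}. The case we need follows from the classical three-piece dissection of one rectangle into another.

\begin{lemma}\label{lem:rect}
Let $a,b,a',b'$ be positive integers with $ab\leq a'b'$, $a\leq2a'$ and $b\leq2b'$. Then there is an injective map $\C^a\otimes\C^b\to\C^{a'}\otimes\C^{b'}$ of Schmidt rank at most $3$.
\end{lemma}

\begin{proof}
If $a\leq a'$ and $b\leq b'$, take the inclusion. Otherwise, by symmetry, assume that $e=a-a'>0$. Put $f=b'-b$. Then $e\leq a'$ and $eb\leq a'f$, so $f>0$. Index the two bases by the integer points of $[0,a)\times[0,b)$ and $[0,a')\times[0,b')$. Let $\Lambda(x,y)=fx+ey$, and send a point of the first rectangle to
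\[
\sigma(x,y)=\begin{cases}
(x-e,\,y+f)&\text{if }\Lambda\geq fa,\\
(x,\,y)&\text{if }\Lambda<fa\text{ and }x<a',\\
(x-a',\,y+b)&\text{if }\Lambda<fa\text{ and }x\geq a'.
\end{cases}
\]
In the first case $x\geq e$, since otherwise $\Lambda<fe+eb\leq fa$. In the third case $y<f$, since otherwise $\Lambda\geq fa'+ef=fa$. Hence $\sigma$ maps into the second rectangle.

The first translation preserves $\Lambda$ and the third does not increase it. So the image of the first piece is disjoint from the images of the other two. These two are separated by the condition that the second coordinate is less than $b$. Thus $\sigma$ is injective.

Let $M_1,M_2,M_3$ be the linear maps given by the three translations on the whole of the first rectangle, a point being sent to zero if it lands outside the second. Each is a Kronecker product. So is the diagonal map $\Delta$ with entries $t^{2fa-1-2\Lambda(x,y)}$. After rescaling its columns, $M_1\Delta+M_2+M_3$ tends to the matrix of $\sigma$ as $t\to0$. It is therefore injective for small $t\neq0$.
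\end{proof}

\begin{lemma}\label{lem:L}
Let $E,E'$ have dimension $Q$, and let $P\subseteq E$, $P'\subseteq E'$ have dimensions $f,f'$ with $ff'\leq(Q+1)^2/4$. If $B\geq1$ and $B^2+B\leq Q^2-ff'$, then there is an injective map $\C^B\otimes\C^B\to E\otimes E'$ of Schmidt rank at most $6$ whose image meets $P\otimes P'$ trivially.
\end{lemma}

\begin{proof}
Choose complements $R$ of $P$ and $R'$ of $P'$, of dimensions $r$ and $r'$. By symmetry assume that $f'\leq(Q+1)/2$. Then $2r'\geq Q-1\geq B$. If $B\leq r'$, embed in $E\otimes R'$ by a single Kronecker product. So assume that $B>r'$, which gives $2B\geq Q$.

The space $(R\otimes E')\oplus(P\otimes R')$ is a complement of $P\otimes P'$, of dimension $rQ+fr'=Q^2-ff'$. Put $B_1=\min\{B,\lfloor rQ/B\rfloor\}$ and $B_2=B-B_1$. Then $B_1B\leq rQ$ and $B_1\leq2r$. If $B_2>0$, then
\[
B_2B<B^2-rQ+B\leq fr',
\]
and hence $B_2<f$. Apply Lemma~\ref{lem:rect} to embed $\C^{B_1}\otimes\C^B$ in $R\otimes E'$ and $\C^{B_2}\otimes\C^B$ in $P\otimes R'$, omitting a piece if it is zero. The sum of the two maps is as required.
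\end{proof}

\subsection{Generic sums of seven Kronecker products}

Let $H$ have basis $\eta_1,\dots,\eta_s$. If $\ell$ is even then $H=\C$. If $\ell$ is odd, identify $V$ with $H\otimes H$ by $v_{(\alpha-1)s+\beta}=\eta_\alpha\otimes\eta_\beta$. In both cases
\[
V^{\otimes\ell}=E\otimes E',\qquad E=V^{\otimes m}\otimes H,\qquad E'=H\otimes V^{\otimes m},
\]
and $E,E'$ have dimension $Q=n^{\ell/2}$. Every $x_j$ is a multiple of $s$, so each box has the form $P\otimes P'$ with $P\subseteq E$ and $P'\subseteq E'$.

Let $U$ have basis $e_1,\dots,e_B$. To maps $F_h\colon U\to E$ and $G_h\colon U\to E'$, for $1\leq h\leq7$, we associate
\begin{equation}\label{eq:Phi}
\Phi=\sum_{h=1}^7F_h\otimes G_h,\qquad T=\operatorname{im}\Phi\subseteq V^{\otimes\ell}.
\end{equation}
The seventh summand will be needed only in Lemma~\ref{lem:three}.

\begin{proposition}\label{prop:bulk}
Suppose that $\Theta\leq(Q+1)^2/4$ and $B^2+B\leq n^\ell-\Theta$. Then for generic $F_h,G_h$ the map $\Phi$ is injective and $I_{L_*}(T)=0$.
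\end{proposition}

\begin{proof}
For each $i$, injectivity of $\Phi$ modulo $\Pi_i$ is a Zariski open condition on the $F_h,G_h$. It can be satisfied, by~\eqref{eq:box} and Lemma~\ref{lem:L}. Choose maps satisfying all of these conditions, and take $g$ from Lemma~\ref{lem:twist}. The last factor $V$ belongs to $E'$, so twisting $T$ by $g$ amounts to changing the maps $G_h$. This gives one choice of maps with the stated properties, and these properties are open by Lemma~\ref{lem:semi}.
\end{proof}

\section{Completing a frustrated space to a matrix product space}\label{sec:completion}

We retain the notation of~\eqref{eq:Phi} and assume that $\Phi$ is injective. Our aim is a limit of matrix product spaces which consists of $T$ together with words containing a few additional letters. Every ground state of a long chain will have to use these letters, and this will determine its form.

\subsection{The tensor and its limit}

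Let $\Gamma=\{1,\dots,7\}\times\{1,\dots,s\}$. For $\gamma\in\Gamma$ and $1\leq u\leq B$ define $F_\gamma(u),G_\gamma(u)\in V^{\otimes m}$ by
\[
F_h(e_u)=\sum_\alpha F_{(h,\alpha)}(u)\otimes\eta_\alpha,\qquad G_h(e_u)=\sum_\alpha\eta_\alpha\otimes G_{(h,\alpha)}(u).
\]
The bond indices are the numbers $u=1,\dots,B$, the pairs $(\gamma,\omega)$ where $\omega$ is a word of length less than $m$ in $v_1,\dots,v_n$, and, if $\ell$ is odd, one further index $*$. We abbreviate $(\gamma,\emptyset)$ to $\gamma$.

Each index has a \emph{height}. The indices $u$ have height $\mu=\lceil\ell/2\rceil$, the index $(\gamma,\omega)$ has height $|\omega|+\mu-m$, and $*$ has height $0$. Let $X_j$ be the set of indices of height $j$. The tensor $A$ has the following entries, all others being zero.
\begin{enumerate}
\item $A_{(\gamma,v_a\omega),(\gamma,\omega)}=A_{(\gamma,\omega),(\gamma,v_a\omega)}=v_a$.
\item For $|\omega|=m-1$, the entries $A_{u,(\gamma,\omega)}$ and $A_{(\gamma,\omega),u}$ are the vectors of $V$ determined by
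\[
F_\gamma(u)=\sum_\omega A_{u,(\gamma,\omega)}\otimes\omega,\qquad G_\gamma(u)=\sum_\omega\overline\omega\otimes A_{(\gamma,\omega),u}.
\]
\item If $\ell$ is even, $A_{\gamma\gamma'}=z_{\gamma\gamma'}$.
\item If $\ell$ is odd, $A_{(h,\alpha),(h,\beta)}=\eta_\alpha\otimes\eta_\beta\in V$, and $A_{**}=z$, $A_{\gamma*}=c_\gamma$, $A_{*\gamma}=r_\gamma$.
\end{enumerate}
The symbols $z_{\gamma\gamma'},z,c_\gamma,r_\gamma$ are new basis vectors, called \emph{special letters}. Together with $V$ they span $W$. The dimensions of $A$ are
\begin{equation}\label{eq:dims}
d=\begin{cases}n+49&\ell\text{ even},\\ n+14s+1&\ell\text{ odd},\end{cases}\qquad D=B+D',
\end{equation}
where $D'=O_\ell(n^{\ell/2-1})$ does not depend on $B$. If $\ell=2$ then $D'=7$.

Let $Z$ be the $X_0\times X_0$ block of $A$. Its entries are distinct letters, so the entries of $Z^{[q]}$ are linearly independent for $q\geq1$. When $\ell$ is odd, $Z$ is a $1\times1$ matrix and this holds also for $q=0$.

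Let $\mathsf D_j$ be the $X_j\times X_0$ matrix obtained by summing over the walks which descend at every step. Let $\mathsf U_j$ be the $X_0\times X_j$ matrix defined likewise by ascending walks. The rows of $\mathsf D_j$ are linearly independent in $(W^{\otimes j})^{X_0}$. Indeed, for $j<\mu$ they are distinct basis vectors. For $j=\mu$, the row of $u$ records all the $F_h(e_u)$, and the $F_h$ have no common kernel because $\Phi$ is injective. In the same way the columns of $\mathsf U_j$ are independent. Define
\[
Y_{\mu\mu}=\big(\Phi(e_u\otimes e_{u'})\big)_{u,u'},\qquad Y_{jj'}=\mathsf D_jZ^{[\ell-j-j']}\mathsf U_{j'}\quad\text{for }(j,j')\neq(\mu,\mu),
\]
and let $Y\subseteq W^{\otimes\ell}$ be the span of all entries of these matrices.

We give the vectors of $V$ the \emph{type} $\ty b$, and the special letters the types $\ty z,\ty c,\ty r$. Then $W^{\otimes L}$ is graded by words in the types. Put $\ty d_j=\ty u_j=\ty b^j$ if $\ell$ is even. If $\ell$ is odd, put $\ty d_j=\ty b^{j-1}\ty c$ and $\ty u_j=\ty r\ty b^{j-1}$, with $\ty d_0,\ty u_0$ empty. The entries of $Y_{\mu\mu}$ have type $\ty b^\ell$, and those of any other $Y_{jj'}$ have type $\ty d_j\ty z^{\ell-j-j'}\ty u_{j'}$. We call these types \emph{allowed}. Different pairs $(j,j')$ give different types.

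\begin{lemma}\label{lem:lowest}
Let $A(t)_{xy}=t^{\operatorname{height}(y)}A_{xy}$. The lowest nonzero coefficients of the entries of $A(t)^{[\ell]}$ are the entries of the matrices $Y_{jj'}$, and they are linearly independent.
\end{lemma}

\begin{proof}
The entries of $Y_{\mu\mu}$ are independent since $\Phi$ is injective. For any other pair $(j,j')$, the entries of $Z^{[\ell-j-j']}$ are independent. So the entries of $Y_{jj'}$ are the images, under an injective linear map, of the tensor products of a row of $\mathsf D_j$ with a column of $\mathsf U_{j'}$. They are therefore independent. Different blocks have different types.

Heights change by at most one at each step. Hence a walk of length $\ell$ from $X_j$ to $X_{j'}$ has height at least $\max\{j-i,\,j'-\ell+i,\,0\}$ after $i$ steps. The lowest possible power of $t$ comes from the walks attaining all of these bounds. Their sum is the entry of $Y_{jj'}$. When $j=j'=\mu$ and $\ell$ is odd, these walks take one step within $X_1$, whose label $\eta_\alpha\otimes\eta_\beta$ supplies the middle factor of $\Phi(e_u\otimes e_{u'})$.
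\end{proof}

\subsection{Ground states of the limit}

Since $Y$ is graded by type, so is $I_L(Y)$. For $\ell=2$ every type is allowed, and we first need a linear argument on three sites.

\begin{lemma}\label{lem:three}
Let $\ell=2$ and $7(n-B)\geq B\geq1$. For generic $F_h,G_h$, the components of $I_3(Y)$ of types $\ty{zbb}$, $\ty{bbz}$ and $\ty{zbz}$ are zero.
\end{lemma}

\begin{proof}
Here $\Gamma=\{1,\dots,7\}$. The entries of $Y_{01}$ are $\sum_hz_{kh}\otimes G_h(e_u)$, and those of $Y_{10}$ are $\sum_hF_h(e_u)\otimes z_{hk}$.

A ground state of type $\ty{zbb}$ has the form $\sum_{k,h}z_{kh}\otimes(G_h\otimes1)\xi_k$, with $\xi_k\in U\otimes V$ and every $(G_h\otimes1)\xi_k$ in $T$. It vanishes if the system
\begin{equation}\label{eq:zbb}
(G_h\otimes1)\xi=\Phi(\zeta_h)\qquad(1\leq h\leq7)
\end{equation}
has only the zero solution $\xi\in U\otimes V$, $\zeta_h\in U\otimes U$.

For type $\ty{zbz}$, fix $k,k'$ and consider the vector of $V$ standing between $z_{kh}$ and $z_{h'k'}$. The two windows express it as the two sides of
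\begin{equation}\label{eq:zbz}
G_h(y_{h'})=F_{h'}(y'_h)\qquad(1\leq h,h'\leq7),
\end{equation}
with $y_{h'},y'_h\in U$. So it suffices that this system also has only the zero solution.

Both conditions are Zariski open, and one example satisfies them. Let $F_1$ be injective and $F_h=0$ for $h>1$. Since $7(n-B)\geq B$, generic $G_1,\dots,G_7$ are injective and induce an injection $U\to(V/\operatorname{im}F_1)^7$. Reducing the first factor in~\eqref{eq:zbb} modulo $\operatorname{im}F_1$ gives $\xi=0$, and then $\zeta_h=0$ because $\Phi=F_1\otimes G_1$ is injective. Reducing~\eqref{eq:zbz} gives $y_{h'}=0$, and the equations with $h'=1$ give $y'_h=0$. The type $\ty{bbz}$ follows by exchanging left and right.
\end{proof}

\begin{lemma}\label{lem:types}
Let $L\geq2\ell$, and for $\ell=2$ assume the conclusion of Lemma~\ref{lem:three}. Then every nonzero component of $I_L(Y)$ has type $\ty b^L$ or $\ty d_j\ty z^{L-j-j'}\ty u_{j'}$ with $0\leq j,j'\leq\mu$.
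\end{lemma}

\begin{proof}
Every window of such a type word is allowed. We claim that each maximal run of special letters ends in the last window.

If $\ell=2$, the pair $\ty{zb}$ cannot be followed by another letter. If $\ell\geq4$ is even, an allowed window beginning with $\ty{zb}$ would be $\ty z\ty b^{\ell-1}$, which is impossible as $\ell-1>\mu$. If $\ell$ is odd, the adjacent pairs in allowed windows are $\ty{bb},\ty{bc},\ty{cz},\ty{cr},\ty{zz},\ty{zr},\ty{rb}$. A run followed by $\ty b$ thus ends in $\ty r$, and no allowed window begins with $\ty r$ because $\mu<\ell$. This proves the claim in each case.

Symmetrically, each run begins in the first window. As $L\geq2\ell$, there is at most one run. Its form is determined by the allowed pairs, and the first and last windows show that $j,j'\leq\mu$.
\end{proof}

\begin{proposition}\label{prop:complete}
Under the hypotheses of Lemma~\ref{lem:types}, if $I_L(T)=0$ then $\dim I_L(Y)\leq D^2$.
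\end{proposition}

\begin{proof}
The component of type $\ty b^L$ is $I_L(T)=0$. It remains to bound the dimension of the component of type $\ty d_j\ty z^q\ty u_{j'}$, where $q=L-j-j'$, by $|X_j||X_{j'}|$.

Let $\psi$ belong to this component. In every block of $Y$, two adjacent sites of type $\ty z$ lie in $S_2(Z)$. Since $Z$ is $1$-injective, Theorem~\ref{thm:known}(1) shows that the $q$ middle sites of $\psi$ lie in $S_q(Z)$. After moving these sites to the right, we may write
\[
\psi=\sum_{x,y\in X_0}\xi_{xy}\otimes Z^{[q]}_{xy},\qquad\xi\in(W^{\otimes j})^{X_0}\otimes(W^{\otimes j'})^{X_0}.
\]
Factor $Z^{[q]}=Z^{[\ell-j]}Z^{[L-j'-\ell]}$. Both exponents are positive, so each factor has independent entries. Contract $\psi$ with a functional dual to the entry $(x',y)$ of the second factor, and with any functional $\varphi$ on the last $j'$ sites. The result is the vector
\[
\sum_x(1\otimes\varphi)(\xi_{xy})\otimes Z^{[\ell-j]}_{xx'}
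\]
in the first window. It must lie in the span of the entries of $Y_{j0}=\mathsf D_jZ^{[\ell-j]}$. Hence $\big((1\otimes\varphi)(\xi_{xy})\big)_x$ lies in the row space of $\mathsf D_j$ for all $y$ and $\varphi$. The last window gives the corresponding condition for $\mathsf U_{j'}$. Thus $\xi$ lies in the tensor product of the row space of $\mathsf D_j$ and the column space of $\mathsf U_{j'}$, which has dimension $|X_j||X_{j'}|$.
\end{proof}

\subsection{The threshold at a fixed range}

\begin{theorem}\label{thm:large}
The pair $(d,D)$ is $2$-good whenever $d\geq2D/\sqrt3+42$. For each $\ell\geq3$ there is $C_\ell$ such that condition~(1) of Theorem~\ref{thm:C} implies that $(d,D)$ is $\ell$-good.
\end{theorem}

\begin{proof}
Let $\ell=2$. If $D\leq7$, then $d\geq D^2$ and there is nothing to prove. Otherwise put $n=d-49$ and $B=D-7$. Since $14/\sqrt3>8$, we have $n\geq2B/\sqrt3+1$. Here $Q=n$ and $\Theta=(n+1)^2/4$, and
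\[
n^2-\Theta=\tfrac14(n-1)(3n+1)\geq B^2+\tfrac{2}{\sqrt3}B\geq B^2+B.
\]
Also $7(n-B)\geq B$, as $2/\sqrt3>8/7$. Generic maps $F_h,G_h$ therefore satisfy both Proposition~\ref{prop:bulk} and Lemma~\ref{lem:three}. The result follows from Lemma~\ref{lem:lowest}, Proposition~\ref{prop:complete} and Lemma~\ref{lem:limit}, with $L=\max\{L_*,4\}$.

Now fix $\ell\geq3$. As $p_\ell<1/4$, for large $n$ we have $\Theta\leq Q^2/4$. There is also a constant $C'$ such that, for large $n$,
\[
n^\ell-\Theta=\kappa_\ell n^\ell-O(sn^{\ell-1})\geq\kappa_\ell(n-C's)^\ell .
\]
For large $D$, take the least $n$ with $n-C's\geq\nu$, requiring $n$ to be a square if $\ell$ is odd. Then $n=\nu+O(1)$ for even $\ell$, and $n=\nu+O(\sqrt\nu)$ for odd $\ell$. Put $B=D-D'$, which is positive because $D'=o(D)$. We have $B^2+B\leq D^2=\kappa_\ell\nu^\ell\leq n^\ell-\Theta$. So Proposition~\ref{prop:bulk} applies, and we conclude as before with $L=\max\{L_*,2\ell\}$. By~\eqref{eq:dims}, the physical dimension used is within the stated bound. The finitely many remaining $D$ are covered by increasing $C_\ell$ until $d\geq D^2$.
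\end{proof}

The construction also extends Corollary~\ref{cor:generic} to odd ranges when $d$ is large.

\begin{corollary}\label{cor:odd}
Fix an odd $\ell$. If $d$ is sufficiently large and $D^2\geq\kappa_\ell d^\ell$, then a generic tensor satisfies the hypotheses of Theorem~\ref{thm:obstruction}.
\end{corollary}

\begin{proof}
Take the largest square $n=s^2$ with $n+14s+1\leq d$. For large $d$ we have $Q^2\geq\kappa_\ell d^\ell$ and $D>D'$. With $B=\min\{D-D',Q\}$, a single Kronecker product gives an injective $\Phi$. Lemmas~\ref{lem:lowest} and~\ref{lem:limit} provide an $\ell$-injective tensor of bond dimension $B+D'\leq D$, and $(B+D')^2\geq\kappa_\ell d^\ell$. Adding zero rows and columns gives the required lower bound on the generic dimension of $S_\ell(A)$. Normality follows from Theorem~\ref{thm:KS}.
\end{proof}

\section{Long ranges and arbitrary physical dimension}\label{sec:long}

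When $d$ is small there is no room for special letters, and we use long runs of a single letter in their place. Throughout this section the letters are $0,1,\dots,d-1$, with $d\geq2$. We assume that $\ell$ exceeds an absolute constant, and all implied constants are independent of $d$.

We use one result on words. For every $m\geq1$ there is a set of words of length $m$, with one member in each class of cyclic rotations, such that every sufficiently long word contains a member of the set~\cite{Mykkeltveit,CHP}. This set has at most $d^m/m+d^{m/2}$ elements. Let $\mathcal X$ be such a set for $m=\lfloor\ell/4\rfloor$.

\subsection{A tree with bridges}

Put
\[
k=\lceil3\log_2\ell\rceil,\qquad J=2k,\qquad c=5k+2,\qquad K=2c+J.
\]
Choose $b_0\in\{2k,2k+1\}$ with the parity of $\ell$, and put $h=(\ell-b_0)/2$. As $\ell$ is large, we have $\ell>h+2c+2J$, $h-K\geq\ell/4$ and $8k<\ell$.

A word is \emph{clean} if it does not contain $0^k$. Among the words of any given length at most $\ell$, the proportion which are not clean is at most $\ell^{-2}$. Let $\Sigma$ be the set of clean words of length $b_0$ whose $k$th and $(k+1)$st letters both differ from $1$. Then
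\begin{equation}\label{eq:D0}
D_0:=\lfloor\sqrt{|\Sigma|}\rfloor\geq(1-O(\ell^{-2}))\,(d-1)\,d^{\,b_0/2-1}.
\end{equation}

An \emph{anchor} is a word $\tau10^J1$ with $\tau$ clean of length $3k$. Anchors have length $c$. Choose $D_0$ of them, called \emph{trunks}, and an injection $\sigma$ from ordered pairs of trunks to $\Sigma$. For $b_0\leq b\leq2c$, let $\sigma_b(\theta,\theta')$ be obtained from $\sigma(\theta,\theta')$ by inserting $1^{b-b_0}$ after the $k$th letter.

A word $v$ is \emph{admissible} if $1\leq|v|\leq h$, it is clean, and no occurrence in $v$ of a word of $\mathcal X$ ends among its last $K$ letters. Let $\mathcal U_0$ be the set of suffixes of anchors, including the empty word. Let $\mathcal U_1$ consist of $\mathcal U_0$ and all words $v\theta$ with $v$ admissible and $\theta$ a trunk. Both sets are closed under taking suffixes.

Among the words of each length $1\leq i\leq h$, a proportion $1-O(\log\ell/\ell)$ is admissible. Summing over $i$ and using~\eqref{eq:D0} gives
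\begin{equation}\label{eq:sizes}
|\mathcal U_0|\leq d^{4k},\qquad|\mathcal U_1|\geq(1-O(\log\ell/\ell))\,d^{\ell/2}.
\end{equation}

Let $\mathcal U$ be any set with $\mathcal U_0\subseteq\mathcal U\subseteq\mathcal U_1$ which is closed under taking suffixes. We form a labelled digraph on $\mathcal U$ with the following edges.
\begin{enumerate}
\item There is a loop at the empty word, labelled $0$.
\item For each word $au\in\mathcal U$, where $a$ is a letter, there are edges $au\to u$ and $u\to au$, both labelled $a$.
\item For all trunks $\theta,\theta'$ and all $b_0\leq b\leq2c$ there is a \emph{bridge}: a directed path of $b$ new edges from $\theta$ to $\theta'$ which spells $\sigma_b(\theta,\theta')$. The inner vertices of the bridges are distinct anchors which are not trunks.
\end{enumerate}
There are enough anchors for this, since at most $5c^2d^{2k+1}$ are needed and at least $d^{3k}/2$ exist.

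Give the loop the cost $-(\ell+1)^3$, the first edge of each bridge the cost $-\ell$, every other bridge edge the cost $-(\ell+1)$, and all remaining edges the cost $0$. Let $A(t)$ be the tensor with index set $\mathcal U$ in which an edge contributes $t^{\mathrm{cost}}$ times its label.

\begin{lemma}\label{lem:walk}
The lowest nonzero coefficient of $A(t)^{[\ell]}_{uu'}$ is the word
\[
y(u,u')=\begin{cases}
u\,0^{\ell-|u|-|u'|}\,\overline{u'}&\text{if }|u|+|u'|<\ell,\\
v\,\sigma_b(\theta,\theta')\,\overline{v'}&\text{otherwise},
\end{cases}
\]
where in the second case $u=v\theta$, $u'=v'\theta'$ and $b=\ell-|v|-|v'|$.
\end{lemma}

\begin{proof}
A cheapest walk of length $\ell$ first maximises the number of loops, then maximises the number of bridge edges, and then minimises the number of first edges of bridges. Each edge changes the length of a word by at most one.

If $|u|+|u'|<\ell$, at most $\ell-|u|-|u'|$ loops are possible. Exactly one walk attains this number, and it spells the stated word.

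Otherwise no loop is possible. Both $u$ and $u'$ then have length at least $\ell-h-c>c$, so they have the stated form, and $b_0\leq b\leq2c$. Bridge edges join words of length $c$. Hence at most $b$ of them can be used, and a walk using $b$ descends to $\theta$, follows bridges to $\theta'$, and ascends to $u'$. Exactly one such walk uses a single bridge.
\end{proof}

We call the two kinds of words in Lemma~\ref{lem:walk} \emph{loop words} and \emph{bridge words}. The block $0^{\ell-|u|-|u'|}$ of a loop word is its \emph{central run}. It is a maximal run of zeros, since every nonempty member of $\mathcal U$ ends in $1$.

\begin{lemma}\label{lem:decode}
The words $y(u,u')$ are pairwise distinct. Any $J+1$ consecutive zeros in one of them lie in the central run of a loop word.
\end{lemma}

\begin{proof}
A bridge word is a product of three clean words, the middle one containing a nonzero letter. Its runs of zeros are therefore shorter than $J=2k$. Similarly, a member of $\mathcal U$ either ends in $0^J1$ and has no other run of $J$ zeros, or is one of the \emph{short} words $\emptyset$ and $0^i1$ with $i<J$. This proves the second statement.

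In a loop word, consider the first maximal run of at least $J$ zeros. If $u$ is short, this is the central run, which has length at least $\ell-J-h-c>J$, and $u$ is the part before it. Otherwise the run has length exactly $J$, and $u$ ends one letter after it. So a loop word is not a bridge word, and it determines $u$. By symmetry it determines $u'$.

In a bridge word, cut after position $h+k$. Since $|v|,|v'|\leq h$, the nearest letters on either side of the cut which differ from $1$ are the $k$th and $(k+1)$st letters of $\sigma(\theta,\theta')$. Their positions determine $v$, $v'$ and $\sigma(\theta,\theta')$.
\end{proof}

\subsection{The threshold at long ranges}

\begin{proposition}\label{prop:long}
Let $Y$ be spanned by the words $y(u,u')$. Then $\dim I_L(Y)\leq|\mathcal U|^2$ for large $L$.
\end{proposition}

\begin{proof}
The space $I_L(Y)$ is spanned by the words $\omega$ all of whose windows have the form $y(u,u')$. Fix such a word. For large $L$ it contains a word of $\mathcal X$ at distance at least $\ell$ from both ends. Choose the window $y(u,u')$ in which this occurrence ends at position $h-K+1$.

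If $u=v\theta$ with $|v|\geq h-K+1$, the occurrence lies in $v$ and ends among its last $K$ letters, contradicting admissibility. Hence $|u|\leq h-K+c$, and
\[
|u|+|u'|\leq2h+2c-K<\ell-J.
\]
So the window is a loop word whose central run has more than $J$ zeros. Extend this to a maximal run of zeros in $\omega$.

Suppose that a window of $\omega$ begins with the last $J+1$ zeros of the run. By Lemma~\ref{lem:decode} it equals $0^{J+1}\overline{u'}$ for some $u'\in\mathcal U$. This is impossible, as $|u'|\leq h+c<\ell-J-1$. These $J+1$ zeros therefore lie in the last window of $\omega$. By Lemma~\ref{lem:decode} again, the part of $\omega$ after the run is the reverse of a member of $\mathcal U$. Symmetrically, the part before the run belongs to $\mathcal U$. There are at most $|\mathcal U|^2$ such words $\omega$.
\end{proof}

\begin{theorem}\label{thm:long}
There is an absolute constant $C$ such that, for all $d,\ell\geq2$, the pair $(d,D)$ is $\ell$-good whenever $D^2\leq(1-C\log\ell/\ell)d^\ell$.
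\end{theorem}

\begin{proof}
For large $C$ the hypothesis forces $\ell$ to be large, and gives $D\leq|\mathcal U_1|$ by~\eqref{eq:sizes}. If $D\leq d^{4k}$, a generic tensor is $8k$-injective by Theorem~\ref{thm:KS}, and we are done as $8k<\ell$. Otherwise, deleting words from $\mathcal U_1$ in order of decreasing length produces a set $\mathcal U$ as above with $|\mathcal U|=D$. Now apply Lemmas~\ref{lem:walk} and~\ref{lem:decode}, Proposition~\ref{prop:long} and Lemma~\ref{lem:limit}.
\end{proof}

\begin{corollary}\label{cor:uniform}
For every $\varepsilon>0$ there is $D_\varepsilon$ such that $(d,D)$ is $\ell$-good whenever $d,\ell\geq2$, $D\geq D_\varepsilon$ and $D^2\leq(\kappa_\ell-\varepsilon)d^\ell$.
\end{corollary}

\begin{proof}
Theorem~\ref{thm:long} covers every $\ell$ with $C\log\ell/\ell\leq\varepsilon$. For each of the finitely many other $\ell$, the hypothesis gives $d\geq(1+\delta)\nu$ for some $\delta>0$ depending only on $\ell$ and $\varepsilon$. Theorem~\ref{thm:large} then applies for large $D$.
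\end{proof}

\section{Examples}\label{sec:examples}

The first example concerns the smallest physical dimension at which a generic two-site parent Hamiltonian is nonzero.

\begin{example}
Let $d=D+1$. The computations in~\cite{SMP} find the intersection property for $D\leq5$ and are inconclusive for $D=6$. Since $4D^2\geq3(D+1)^2$ for $D\geq7$, Theorem~\ref{thm:A} shows that it fails for every $D\geq7$. The pair $(d,D)=(7,6)$ is not decided by our results.
\end{example}

The next example determines the shortest possible interaction for large dimensions.

\begin{example}
Fix $\ell$, and let $d,D\to\infty$ with $D^2/d^\ell\to\rho\in(0,1)$. Consider the least range of a frustration-free Hamiltonian having a generic matrix product state as its unique ground state on long rings. This range is eventually $\ell$ if $\rho<\kappa_\ell$, and $\ell+1$ if $\rho>\kappa_\ell$. Indeed, Theorem~\ref{thm:B} provides Hamiltonians of these ranges. Shorter ranges of at least two sites are excluded by Theorem~\ref{thm:obstruction} with Corollaries~\ref{cor:generic} and~\ref{cor:odd}. Range one is excluded because $S_1(A)=W$ generically when $D^2\geq d$.
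\end{example}

Finally, the twist in Lemma~\ref{lem:twist} cannot be omitted.

\begin{example}
Let $\ell=2$, $n\geq2$ and $p=v_1+\dots+v_n$. The line $T$ spanned by $p\otimes p$ meets every box trivially, yet $p^{\otimes L}\in I_L(T)$ for all $L$. The twisted line spanned by $p\otimes gp$ is frustrated as soon as $gp$ is not a multiple of $p$. The family of spaces $S_\ell(A)$ with $A$ normal is likewise not closed under twisting. This is the reason for passing through the family~\eqref{eq:Phi}, in which the maps on the two sides can be changed independently.
\end{example}

\end{document}
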